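\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Linearly many quasi-unbiased, weakly unbiased and unbiased
Hadamard matrices: an approach by shifted Kerdock codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct sets of Hadamard matrices with prescribed inner products
whose size is linear in the order $n$, for orders that are not prime
powers.
For every dyadic rational $\rho\in(1/3,1]$, the largest set of mutually
quasi-unbiased Hadamard matrices of order $n=\rho4^k$ with parameters
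$(\rho n,4^k)$ has size $\Theta(n)$ as $k\to\infty$.
Thus the linear programming bound of Araya, Harada and Suda is sharp up
to a constant factor, for every odd part of $n$.
The same order of magnitude is established for Type~II weakly unbiased
Hadamard matrices, again for every odd part.
A complex form of the construction gives $\Theta(n)$ mutually unbiased
bases of $\CC^n$ for $n=(4^t+4^c-1)4^k$, where $t>c\ge1$ are fixed.
None of these dimensions is a sum of two squares, and the first family
is $n=19\cdot4^k$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Real or complex Hadamard matrices $H,K$ of order $n$ are called
{\em unbiased} when every entry of $HK^*$ has absolute value $\sqrt n$,
where $K^*$ is the conjugate transpose.
A set of $f$ mutually unbiased Hadamard matrices amounts to a set of
$f+1$ mutually unbiased bases.
The basic question is how large $f$ can be.
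One has $f\le n/2$ in the real case~\cite{DGS}, with equality when $n$
is a power of $4$~\cite{CS}, and $f\le n$ in the complex case, with
equality when $n$ is a prime power~\cite{WF}.
The known sets are much smaller in other orders
(see~\cite{BSTW} and the survey~\cite{MW}).
Wocjan and Beth~\cite{WB} obtained bases in square dimensions from Latin
squares.
Recently, C\'ardenes Wuttig and Tindall~\cite{CT} found $q+1$ bases of
$\CC^{q(q+1)}$ for each prime power $q\equiv3\pmod4$.
These constructions, like tensor products of complete sets, give
$O(\sqrt n)$ bases when $n$ is not a prime power.

Following~\cite{BK} and~\cite{NS}, Araya, Harada and Suda~\cite{AHS}
relaxed the real problem by allowing two absolute values in $HK^T$.
The matrices are {\em quasi-unbiased with parameters $(l,a)$} if the
values are $0$ and $\sqrt a$, in which case $l=n^2/a$ is the number of
nonzero entries in each row.
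They are {\em Type~II weakly unbiased} if the values are two distinct
positive multiples of $4$.
Linear programming bounds for both notions are proved in~\cite{AHS}.
For quasi-unbiased matrices, the bound is $O(n)$ when $l/n$ is a
constant larger than $1/3$.
It is attained in suitable orders $2^j$ for $l/n=1$ and
$l/n=1/2$~\cite{CS}, \cite{NS}.
Kronecker products carry these sets to other orders, but keep $l$ a
power of $2$ and force $l/n\le1/12$.
The sets obtained from orthogonal designs by Kharaghani and
Suda~\cite{KS} have size $O(\sqrt n)$.
For Type~II weakly unbiased matrices, the largest set given
in~\cite{AHS} has four members.

In this paper, we determine the order of magnitude of the maximum size
in all three problems, along infinite sequences of orders that are not
prime powers.
It is linear in each case.
For the two real problems, the odd part of the order is arbitrary.
In particular, real Hadamard matrices of order $(1-2^{-j})4^k$ can be
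chosen in linear number so that, in each product $HK^T$, a proportion
$2^{-j}$ of the entries vanish and all the others have the same absolute
value.
For unbiased complex Hadamard matrices, we reach the odd parts
$4^t+4^c-1$ with $t>c\ge1$, all of which are congruent to $3$ modulo $4$.
We do not obtain complete sets, nor new sets of unbiased {\em real}
Hadamard matrices.
Our implied constants depend on the odd part.

Section~\ref{sec:pre} collects the facts on Hadamard matrices and
quadratic forms that we need.
Section~\ref{sec:bound} gives an upper bound for Hadamard matrices with
two absolute values of inner products (Theorem~\ref{thm:bound}).
In Section~\ref{sec:con}, we show that the cosets making up a Kerdock
code can be shifted so that the inner product of two codewords changes
in the same way for all pairs of cosets, up to a linear character
(Lemma~\ref{lem:shift}).
This reduces the construction of arbitrarily large sets to a problem of
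bounded size (Proposition~\ref{prop:con}).
The remaining sections solve that problem for quasi-unbiased matrices
(Theorem~\ref{thm:quasi}), Type~II weakly unbiased matrices
(Theorem~\ref{thm:weak}) and unbiased complex matrices
(Theorem~\ref{thm:mub}).
No computer calculation is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

This section fixes notation and recalls known results.

\subsection{Hadamard matrices}

A {\em complex Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$
with entries of absolute value $1$ and $HH^*=nI_n$.
Without the word ``complex'', the entries are understood to be $\pm1$.
Kronecker products of complex Hadamard matrices are complex Hadamard
matrices, and so are the matrices obtained by multiplying columns by
numbers of absolute value $1$.
We use the following existence theorem.

\begin{theorem}[Seberry~\cite{Seb}]\label{thm:seb}
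For every odd positive integer $m$, there is a Hadamard matrix of order
$2^jm$ for all sufficiently large $j$.
\end{theorem}

A {\em dyadic rational} is a rational number whose denominator is a power
of $2$.
If $\rho$ is a positive dyadic rational, then $\rho2^r$ is the order of a
Hadamard matrix for all large $r$, by Theorem~\ref{thm:seb}.

\subsection{Quadratic forms and Walsh transforms}

Let $V$ be a finite vector space over $\FF_2$, with dual space $V^*$.
The {\em polar form} of a quadratic form $q$ on $V$ is the alternating
form $q(x+x')+q(x)+q(x')$, and $q$ is {\em nondegenerate} if its polar
form is.
Linear forms are the quadratic forms with polar form zero.
The following facts are standard.
\begin{itemize}
\item[(Q1)] Every alternating form is a polar form. Two quadratic forms
with the same polar form differ by a linear form.
\item[(Q2)] If $q$ is nondegenerate, then
$\sum_{x\in V}(-1)^{q(x)}=\pm\sqrt{|V|}$.
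\item[(Q3)] A nondegenerate alternating space embeds isometrically in
every nondegenerate alternating space of the same or larger dimension.
\end{itemize}

Put $Z=\FF_2^r$.
The {\em Walsh transform} of $g:Z\to\RR$ is
$\widehat g(\zeta)=\sum_{z\in Z}g(z)(-1)^{\zeta\cdot z}$.
For $0\le2c\le r$, let $Z_c$ be the span of the first $2c$ unit vectors,
so that $|Z_c|=4^c$.
For $y\in Z$, put
\[
\psi_{c,y}(z)=(-1)^{z_1z_2+z_3z_4+\cdots+z_{2c-1}z_{2c}+y\cdot z}.
\]
Summing over the first $2c$ coordinates by (Q2), and then over the other
coordinates, gives
\begin{equation}\label{eq:walsh}
\widehat{\psi_{c,y}}(\zeta)=
\begin{cases}
\pm2^{r-c}&\text{if }\zeta\in y+Z_c,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Kerdock codes}\label{sec:ker}

Let $e$ be a positive integer, let $F$ be the field with $2^{2e-1}$
elements, and let $\Tr:F\to\FF_2$ be the trace.
Then $\Tr(1)=1$ and $\Tr(\xi^2)=\Tr(\xi)$.
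Put $V=F\times\FF_2$, so that $|V|=4^e$.
For $\alpha\in F$, consider the alternating form
\[
B_\alpha((\xi,\varepsilon),(\xi',\varepsilon'))
=\Tr(\alpha^2\xi\xi')+\Tr(\alpha\xi)\Tr(\alpha\xi')
+\varepsilon\Tr(\alpha\xi')+\varepsilon'\Tr(\alpha\xi),
\]
and fix a quadratic form $q_\alpha$ on $V$ with polar form $B_\alpha$.
The functions $q_\alpha+v$ $(\alpha\in F,\ v\in V^*)$ and their
complements form a Kerdock code~\cite{Ker}, \cite{CCKS}.
We include the proof of its basic property, since the calculation is
needed again.

\begin{lemma}\label{lem:ker}
Let $\alpha\ne\beta$, $\gamma=\alpha+\beta$ and $B=B_\alpha+B_\beta$.
If $\Tr(\gamma\xi)=0$, then
\begin{equation}\label{eq:B}
B((\xi,\varepsilon),(\xi',\varepsilon'))
=\Tr(\gamma^2\xi\xi')+(\varepsilon+\Tr(\alpha\xi))\Tr(\gamma\xi').
\end{equation}
Moreover, $B$ is nondegenerate.
\end{lemma}
\begin{proof}
If $\Tr(\gamma\xi)=0$, then $\Tr(\alpha\xi)=\Tr(\beta\xi)$, and
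\eqref{eq:B} follows from the definition.
Let $(\xi,\varepsilon)$ lie in the radical of $B$.
Pairing with $(0,1)$ gives $\Tr(\gamma\xi)=0$.
Now~\eqref{eq:B} gives $\gamma\xi=\varepsilon+\Tr(\alpha\xi)\in\FF_2$.
An element of $\FF_2$ with trace $0$ is $0$.
Hence $\xi=0$, and then $\varepsilon=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound for Hadamard matrices with two inner products}
\label{sec:bound}

The next bound comes from the fourth moment inequality of
Sidel'nikov~\cite{Sid}.
Its case $a=0$ is the linear programming bound
of~\cite[Theorem~5.4]{AHS}.

\begin{theorem}\label{thm:bound}
Let $0\le a<b$, and let $H_1,\ldots,H_f$ be Hadamard matrices of order
$n$ such that, for $i\ne j$, every entry of $H_iH_j^T$ has absolute value
$a$ or $b$.
Put $\kappa=(a^2+b^2)n-a^2b^2$.
If $\kappa<3n^2-2n$, then
\[
f\le\frac{n^3-\kappa}{3n^2-2n-\kappa}.
\]
\end{theorem}
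\begin{proof}
Let $X$ be the list of the $fn$ rows of the matrices.
There are $3n^2-2n$ quadruples $(i_1,i_2,i_3,i_4)$ in which every index
occurs an even number of times.
Keeping only these quadruples, we get
\[
\sum_{x,x'\in X}(x\cdot x')^4
=\sum_{i_1,i_2,i_3,i_4}
\Big(\sum_{x\in X}x_{i_1}x_{i_2}x_{i_3}x_{i_4}\Big)^2
\ge(3n^2-2n)f^2n^2.
\]
Let $i\ne j$.
The squares of the entries of $H_iH_j^T$ sum to $n^3$, and each entry $s$
satisfies $s^4=(a^2+b^2)s^2-a^2b^2$.
So the fourth powers sum to $n^2\kappa$.
The left side above is therefore $fn^5+f(f-1)n^2\kappa$.
Dividing by $fn^2$ gives $n^3+(f-1)\kappa\ge f(3n^2-2n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A construction from shifted Kerdock codes}\label{sec:con}

In this section, we place several shifted copies of a Kerdock code side
by side, and compute the resulting inner products.
The notation of Section~\ref{sec:ker} remains in force.

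\subsection{Shifts}

The point of the following lemma is that $\varphi$ does not depend on
$\alpha$ and $\beta$.
The shifts are modelled on the bordering that turns a symplectic spread
into an orthogonal spread in characteristic $2$~\cite{Kan}, \cite{CCKS}.

\begin{lemma}\label{lem:shift}
Let $\varphi$ be a nondegenerate quadratic form on an $\FF_2$-space $G$
of dimension at most $2e-2$.
There are linear maps $u_\alpha:G\to V^*$ $(\alpha\in F)$ with the
following property.
For $\alpha\ne\beta$ and $\nu\in V^*$, put
\[
T_\nu(\lambda)=\sum_{x\in V}
(-1)^{(q_\alpha+q_\beta+\nu+u_\alpha(\lambda)+u_\beta(\lambda))(x)}
\qquad(\lambda\in G).
\]
Then there are $\sigma\in\{1,-1\}$ and $\chi\in G^*$, depending on
$\alpha,\beta,\nu$, such that
\[
T_\nu(\lambda)=\sigma\,2^e(-1)^{\varphi(\lambda)+\chi(\lambda)}
\quad\text{for all }\lambda\in G.
\]
\end{lemma}
\begin{proof}
The kernel $F_0$ of $\Tr$ has dimension $2e-2$.
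The form $\Tr(\lambda\mu)$ is alternating on $F_0$.
It is nondegenerate there, because $F_0^\perp=\FF_2$ and $1\notin F_0$.
By (Q3), we may assume that $G\subset F_0$ and that $\varphi$ has polar
form $\Tr(\lambda\mu)$.
Define
\[
u_\alpha(\lambda)(\xi,\varepsilon)=\Tr(\alpha\lambda\xi).
\]

Let $\gamma$ and $B$ be as in Lemma~\ref{lem:ker}, and put
$q=q_\alpha+q_\beta+\nu$.
This is a nondegenerate quadratic form with polar form $B$.
For $\lambda\in G$, put
$x_\lambda=(\lambda/\gamma,\Tr(\alpha\lambda/\gamma))$, which depends
linearly on $\lambda$.
Since $\Tr(\lambda)=0$, formula~\eqref{eq:B} applies to $x_\lambda$ and
gives
\[
B(x_\lambda,(\xi',\varepsilon'))=\Tr(\gamma\lambda\xi')
=(u_\alpha(\lambda)+u_\beta(\lambda))(\xi',\varepsilon').
\]
The exponent in $T_\nu(\lambda)$ is thus
$q(x)+B(x_\lambda,x)=q(x+x_\lambda)+q(x_\lambda)$.
By (Q2), we have $T_\nu(\lambda)=\sigma2^e(-1)^{q(x_\lambda)}$, with a
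sign $\sigma$ independent of $\lambda$.
The quadratic form $\lambda\mapsto q(x_\lambda)$ has polar form
\[
B(x_\lambda,x_\mu)=\Tr(\gamma\lambda\cdot\mu/\gamma)=\Tr(\lambda\mu).
\]
By (Q1), it differs from $\varphi$ by a linear form.
\end{proof}

\subsection{The matrices}

Fix integers $r\ge1$ and $c\ge0$ with $2c\le r$, and put $Z=\FF_2^r$.
Fix also a Hadamard matrix $H$ of order $h$.
For each $i\in\{1,\ldots,h\}$, choose
\begin{itemize}
\item a bit $\delta_i\in\FF_2$,
\item a vector $y_i\in Z$, which determines $g_i=\psi_{c,y_i}$,
\item functions $g_i',g_i'':Z\to\RR$ with $(g_i')^2+(g_i'')^2=1$.
\end{itemize}
These data do not involve $e$.

\begin{proposition}\label{prop:con}
For every $e\ge r+2$, there are $2^{2e-1}$ complex Hadamard matrices
$M_\alpha$ $(\alpha\in F)$ of order $h2^r4^e$ with the following property.
If $\alpha\ne\beta$, then every entry of $M_\alpha M_\beta^*$ has the form
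$2^e(X+\ii\,Y)$ with
\begin{equation}\label{eq:XY}
X=\sum_{i:\,\delta_i=\delta}\pm\widehat{g_i}(\zeta)
 +\sum_{i:\,\delta_i\ne\delta}\pm\widehat{g_i'}(\zeta),
\qquad
Y=\sum_{i:\,\delta_i\ne\delta'}\pm\widehat{g_i''}(\zeta'),
\end{equation}
for some $\delta,\delta'\in\FF_2$, some $\zeta,\zeta'\in Z$ and some
choice of signs.
If $g_i'=g_i$ and $g_i''=0$ for all $i$, then the $M_\alpha$ are real, and
$X=\sum_{i=1}^h\pm\widehat{g_i}(\zeta)$.
\end{proposition}
\begin{proof}
On $G=\FF_2\times\FF_2\times Z\times Z$, consider the nondegenerate
quadratic form
\[
\varphi(\tau,\delta,y,z)=\tau\delta+y\cdot z
+z_1z_2+z_3z_4+\cdots+z_{2c-1}z_{2c}.
\]
Since $\dim G=2r+2\le2e-2$, Lemma~\ref{lem:shift} provides maps
$u_\alpha$.
Put $w=(1,0,0,0)$ and $\lambda_{i,z}=(0,\delta_i,y_i,z)$.
Then
\begin{equation}\label{eq:phi}
(-1)^{\varphi(\lambda_{i,z})}=g_i(z),\qquad
\varphi(\lambda_{i,z}+w)=\varphi(\lambda_{i,z})+\delta_i.
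\end{equation}
Choose angles $\theta_{i,z}\in[0,\pi)$ with
\begin{equation}\label{eq:theta}
\cos2\theta_{i,z}=g_i(z)g_i'(z),\qquad
\sin2\theta_{i,z}=g_i(z)g_i''(z),
\end{equation}
and put
\[
D_\alpha(i,z,x)=(-1)^{(q_\alpha+u_\alpha(\lambda_{i,z}))(x)}
\big(\cos\theta_{i,z}+\ii\,(-1)^{u_\alpha(w)(x)}\sin\theta_{i,z}\big).
\]
This number has absolute value $1$.
The rows of $M_\alpha$ are indexed by
$(s,p,v)\in\{1,\ldots,h\}\times Z\times V^*$, the columns by
$(i,z,x)\in\{1,\ldots,h\}\times Z\times V$, and the corresponding entry is
\[
H_{si}\,(-1)^{p\cdot z+v(x)}\,D_\alpha(i,z,x).
\]
So $M_\alpha$ arises from the Kronecker product of $H$ and two Sylvester
matrices by multiplying the columns by the numbers $D_\alpha(i,z,x)$.
Hence it is a complex Hadamard matrix.
If $g_i'=g_i$ and $g_i''=0$ for all $i$, then all the angles are $0$ and
$M_\alpha$ is real.

Let $\alpha\ne\beta$, and consider the inner product of row $(s,p,v)$ of
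$M_\alpha$ with row $(s',p',v')$ of $M_\beta$.
Put $\nu=v+v'$ and $\nu'=\nu+u_\alpha(w)$.
Fix $(i,z)$, and abbreviate $\lambda=\lambda_{i,z}$,
$C=\cos\theta_{i,z}$ and $S=\sin\theta_{i,z}$.
We have
\begin{multline*}
\big(C+\ii\,(-1)^{u_\alpha(w)(x)}S\big)
\big(C-\ii\,(-1)^{u_\beta(w)(x)}S\big)\\
=C^2+S^2(-1)^{(u_\alpha(w)+u_\beta(w))(x)}
+\ii\,CS\big((-1)^{u_\alpha(w)(x)}-(-1)^{u_\beta(w)(x)}\big).
\end{multline*}
Also $\nu+u_\beta(w)=\nu'+u_\alpha(w)+u_\beta(w)$.
Therefore the columns $(i,z,x)$ with $x\in V$ contribute
$H_{si}H_{s'i}(-1)^{(p+p')\cdot z}$ times
\begin{equation}\label{eq:block}
C^2T_\nu(\lambda)+S^2T_\nu(\lambda+w)
+\ii\,CS\big(T_{\nu'}(\lambda)-T_{\nu'}(\lambda+w)\big)
\end{equation}
to the inner product.

Let $\chi$ and $\chi'$ be the linear forms that Lemma~\ref{lem:shift}
attaches to $\nu$ and $\nu'$.
They do not depend on $(i,z)$.
Put $\delta=\chi(w)$ and $\delta'=\chi'(w)$.
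By~\eqref{eq:phi},
\[
T_\nu(\lambda+w)=(-1)^{\delta_i+\delta}T_\nu(\lambda),\qquad
T_{\nu'}(\lambda+w)=(-1)^{\delta_i+\delta'}T_{\nu'}(\lambda).
\]
So the real part of~\eqref{eq:block} is $T_\nu(\lambda)$ if
$\delta_i=\delta$, and $T_\nu(\lambda)\cos2\theta_{i,z}$ otherwise.
The imaginary part is $0$ if $\delta_i=\delta'$, and
$T_{\nu'}(\lambda)\sin2\theta_{i,z}$ otherwise.

Define $\zeta\in Z$ by $\zeta\cdot z=(p+p')\cdot z+\chi(0,0,0,z)$ for all
$z$, and define $\zeta'$ from $\chi'$ in the same way.
By Lemma~\ref{lem:shift} and~\eqref{eq:phi},
\begin{align*}
(-1)^{(p+p')\cdot z}\,T_\nu(\lambda_{i,z})
&=\pm2^eg_i(z)(-1)^{\zeta\cdot z},\\
(-1)^{(p+p')\cdot z}\,T_{\nu'}(\lambda_{i,z})
&=\pm2^eg_i(z)(-1)^{\zeta'\cdot z},
\end{align*}
where the signs may depend on $i$ but not on $z$.
Using~\eqref{eq:theta} and $g_i^2=1$, and summing first over $z$ and then
over $i$, we obtain~\eqref{eq:XY}.
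\end{proof}

\begin{remark}
Each $M_\alpha$ is a fixed Kronecker product multiplied by a diagonal
matrix of phases, which is the general form proposed in~\cite{CT}.
Below we choose functions whose Walsh transforms have disjoint supports,
so that the unknown signs in~\eqref{eq:XY} do not matter.
This device is familiar from the difference sets of McFarland~\cite{McF}
and of Davis and Jedwab~\cite{DJ}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-unbiased Hadamard matrices}\label{sec:quasi}

Suppose that $(l,a)$ are parameters of quasi-unbiased Hadamard matrices of
order $n$, and that $a=4^k$.
Then $\rho=l/n=n/4^k$ is a dyadic rational in $(0,1]$.
Our first main result treats every such ratio.

\begin{theorem}\label{thm:quasi}
Let $\rho\in(0,1]$ be a dyadic rational, and choose $r\ge1$ such that
$h=\rho2^r$ is the order of a Hadamard matrix.
For $n=\rho4^k$, let $f_{\max}$ be the largest number of mutually
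quasi-unbiased Hadamard matrices of order $n$ with parameters
$(\rho n,4^k)$.
Then
\[
f_{\max}\ge\frac{n}{2^{r+1}h}\qquad\text{for all }k\ge2r+2.
\]
If $\rho>1/3$, then also
$f_{\max}\le\big(\frac{\rho}{3\rho-1}+o(1)\big)n$, and hence
$f_{\max}=\Theta(n)$ as $k\to\infty$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:con} with $c=0$, $e=k-r$, $\delta_i=0$,
$g_i'=g_i$ and $g_i''=0$.
Since $h\le2^r$, we may take $y_1,\ldots,y_h$ distinct.
We obtain $2^{2e-1}=n/(2^{r+1}h)$ real Hadamard matrices of order
$h2^r4^e=n$.
By~\eqref{eq:walsh}, $\widehat{g_i}(\zeta)$ is $\pm2^r$ if $\zeta=y_i$,
and $0$ otherwise.
So $X\in\{0,\pm2^r\}$, and the entries of $M_\alpha M_\beta^T$ lie in
$\{0,\pm2^k\}$.
This proves the lower bound.
The upper bound is Theorem~\ref{thm:bound} for the absolute values $0$
and $2^k$, where $\kappa=n^2/\rho$.
\end{proof}

Every odd number $m$ is the odd part of some $\rho\in(1/2,1]$, so the
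theorem applies to all odd parts.
For example, $\rho=3/4$ is the ratio of the parameters $(9,16)$ in order
$12$, where $f_{\max}=2$~\cite{AHS}.
Taking $h=12$ and $r=4$, we find that
\[
n/384\le f_{\max}\le(3/5+o(1))n
\]
for $n=3\cdot4^{k-1}$ with $k\ge10$.

\begin{remark}
The rows of these matrices and their negatives form a self-complementary
binary code of length $n$ with nonzero distances $n/2$,
$n/2\pm2^{k-1}$ and $n$.
It has $\Theta(n^2)$ codewords.
For $\rho>1/3$, no self-complementary code with these distances has a
larger order of magnitude, by~\cite[Lemma~5.3]{AHS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type~II weakly unbiased Hadamard matrices}\label{sec:weak}

For Type~II weakly unbiased matrices $H,K$, let $\sigma(H,K)$ denote the
set of the two absolute values that occur in $HK^T$.
Our second main result is the counterpart of Theorem~\ref{thm:quasi}.

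\begin{theorem}\label{thm:weak}
Let $\rho\in(1,3]$ be a dyadic rational, and choose $r\ge1$ such that
$h=\rho2^r$ is the order of a Hadamard matrix.
For $n=\rho4^k$ with $k\ge2r+2$, let $f_{\max}$ be the largest number of
mutually Type~II weakly unbiased Hadamard matrices of order $n$ with
$\sigma(H,K)=\{2^k,3\cdot2^k\}$ for all pairs.
Then
\[
\frac{n}{2^{r+1}h}\le f_{\max}\le
\Big(\frac{\rho^2}{3\rho^2-10\rho+9}+o(1)\Big)n .
\]
In particular, $f_{\max}=\Theta(n)$ as $k\to\infty$.
\end{theorem}
\begin{proof}
The number $h$ is even and $2^r<h\le3\cdot2^r$.
Hence there is a list $y_1,\ldots,y_h$ in which $(h-2^r)/2$ vectors of
$Z$ occur three times and all the others occur once.
Use this list in Proposition~\ref{prop:con}, with the remaining data as
in the proof of Theorem~\ref{thm:quasi}.
Then $X/2^r$ is a sum of one sign or of three signs.
So every entry of $M_\alpha M_\beta^T$ has absolute value $2^k$ or
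$3\cdot2^k$, and both numbers are divisible by $4$.
The mean square of the entries is $n=\rho4^k$, and $1<\rho<9$.
Thus both values occur, and the lower bound follows.

For these values, Theorem~\ref{thm:bound} has
$\kappa=(10\rho-9)n^2/\rho^2$.
Since $3\rho^2-10\rho+9=3(\rho-5/3)^2+2/3>0$, the theorem applies for
large $n$ and gives the upper bound.
\end{proof}

For these parameters, the linear programming bound
of~\cite[Theorem~8.6]{AHS} is of order $n^2$ when it applies.
Theorem~\ref{thm:bound} is stronger because it uses the absence of zeros
in $HK^T$.
It also improves several bounds in small orders, as
Table~\ref{tab:weak} shows.

\begin{table}[thb]
\caption{Upper bounds for Type~II weakly unbiased Hadamard matrices}
\label{tab:weak}
\begin{center}
{\small
\begin{tabular}{c|c|c|c}
\hline
$n$&$\sigma(H,K)$&Listed in~\cite{AHS}&Theorem~\ref{thm:bound}\\
\hline
24&$\{4,8\}$&42&16\\
32&$\{4,12\}$&264&156\\
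36&$\{4,8\}$&72&22\\
40&$\{4,8\}$&84&24\\
48&$\{4,8\}$&112&26\\
48&$\{4,12\}$&194&73\\
\hline
\end{tabular}
}
\end{center}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unbiased complex Hadamard matrices}\label{sec:mub}

Finally, we use the angles in Proposition~\ref{prop:con} to obtain exact
unbiasedness.
There is no control over the relation between $\zeta$ and $\zeta'$
in~\eqref{eq:XY}, so we make $|X|$ and $|Y|$ constant separately.
The functions $g_i''$ carry an irrational factor, which puts an odd factor
into $X^2+Y^2$.
This gives our third main result.

\begin{theorem}\label{thm:mub}
Let $t>c\ge1$ be integers and let $m=4^t+4^c-1$.
Choose $j\ge1$ such that there is a Hadamard matrix of order $2^jm$.
For every $k\ge2j+3c+3t+2$, there are
\[
\frac{n}{2m\cdot4^{j+c+t}}
\]
mutually unbiased complex Hadamard matrices of order $n=m4^k$.
For any two of them, $H$ and $K$, every entry of $HK^*$ is one of the four
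numbers
\[
2^k\big(\pm2^t\pm\ii\,\sqrt{4^c-1}\big).
\]
\end{theorem}
\begin{proof}
Put $h=2^jm$, $r=j+2c+2t$ and $e=k-j-c-t$.
Then $e\ge r+2$, $h2^r4^e=n$, and $2^{2e-1}$ is the stated number of
matrices.
Put
\[
P=2^{j-1}(4^t-4^c-1),\qquad Q=2^j4^c.
\]
These are positive integers with $P+Q=h/2$.

The subspace $Z_c$ has $2^j4^t$ cosets in $Z$, and
\[
2^j4^t=(P+Q)+P+2^j.
\]
Divide the cosets into three classes of sizes $P+Q$, $P$ and $2^j$, and
make the following choices.
\begin{itemize}
\item Let $y_1,\ldots,y_{P+Q}$ represent the cosets in the first class.
\item Let $y'_{Q+1},\ldots,y'_{P+Q}$ represent the cosets in the second
class.
\item The cosets in the third class contain $2^j4^c=Q$ vectors in all.
Let $y'_1,\ldots,y'_Q$ be these vectors.
\item The subspace $Z_t$ has $2^{r-2t}=Q$ cosets in $Z$.
Let $y''_1,\ldots,y''_Q$ represent them.
\end{itemize}
For $1\le i\le h/2$, put $\delta_i=0$, $g_i=\psi_{c,y_i}$ and
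\[
(g_i',g_i'')=
\begin{cases}
\big(2^{-c}\psi_{0,y_i'},\ \sqrt{1-4^{-c}}\;\psi_{t,y_i''}\big)
&\text{if }i\le Q,\\[2pt]
\big(\psi_{c,y_i'},\ 0\big)&\text{if }i>Q.
\end{cases}
\]
In both cases $(g_i')^2+(g_i'')^2=1$.
For the index $i+h/2$, put $\delta_{i+h/2}=1$ and use the same $y_i$,
$g_i'$ and $g_i''$ as for $i$.
Apply Proposition~\ref{prop:con} to these data.

The two halves of the index set carry the same functions.
So, whatever $\delta$ and $\delta'$ are, \eqref{eq:XY} becomes
\[
X=\sum_{i=1}^{h/2}\pm\widehat{g_i}(\zeta)
 +\sum_{i=1}^{h/2}\pm\widehat{g_i'}(\zeta),
\qquad
Y=\sum_{i=1}^{Q}\pm\widehat{g_i''}(\zeta').
\]
By~\eqref{eq:walsh}, the supports of the transforms occurring in $X$ are
the cosets in the first class, the cosets in the second class, and the
single vectors $y_1',\ldots,y_Q'$.
These sets partition $Z$.
Each of the transforms has absolute value $2^{r-c}$ on its support; for
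$g_i'$ with $i\le Q$ this is due to the factor $2^{-c}$.
Hence $X=\pm2^{r-c}$.
The supports of the transforms occurring in $Y$ are the cosets of $Z_t$,
which also partition $Z$.
Hence $Y=\pm2^{r-t}\sqrt{1-4^{-c}}$.
Since $e+r-c-t=k$, we conclude that
\[
2^e(X+\ii\,Y)=2^k\big(\pm2^t\pm\ii\,\sqrt{4^c-1}\big).
\]
The square of the absolute value of this number is $4^k(4^t+4^c-1)=n$.
\end{proof}

Let $N(n)$ denote the largest number of mutually unbiased bases of
$\CC^n$.
The normalized rows of the matrices above, together with the standard
basis, are such bases.
As $N(n)\le n+1$, Theorems~\ref{thm:seb} and~\ref{thm:mub} give the
following.

\begin{corollary}\label{cor:mub}
For fixed integers $t>c\ge1$ and $n=(4^t+4^c-1)4^k$, we have
$N(n)=\Theta(n)$ as $k\to\infty$.
In particular,
\[
N(19\cdot4^k)\ge2^{2k-11}+1\qquad\text{for all }k\ge15.
\]
\end{corollary}
\begin{proof}
For the last assertion, take $c=1$, $t=2$ and $j=2$.
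A Hadamard matrix of order $76=2(37+1)$ is given by Paley's second
construction~\cite{Pal}.
\end{proof}

For comparison, tensor products of complete sets give $20$ bases in these
dimensions.
The next odd parts covered by the corollary are $67$, $79$, $259$, $271$
and $319$.

\begin{remark}
Since $m\equiv3\pmod4$, the order $n=m4^k$ is not a sum of two squares,
and so it is not the norm of a Gaussian integer.
Thus no two Hadamard matrices of order $n$ with entries in
$\{\pm1,\pm\ii\}$ are unbiased.
In particular, the quaternary matrices associated with Kerdock
codes~\cite{CCKS} cannot give Theorem~\ref{thm:mub} by concatenation
with such coefficients.
For $c=1$, the entries of our matrices are twelfth roots of unity.
\end{remark}

Two questions remain open here.
We do not know whether $N(m2^k)=\Theta(2^k)$ for every odd $m$; the case
$m=3$ is not covered by our construction.
We also do not know whether linearly many real Hadamard matrices can be
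mutually unbiased in orders other than powers of $4$.
Theorem~\ref{thm:quasi} with $\rho=1-2^{-j}$ shows that the analogous
statement is true once an arbitrarily small positive proportion of zero
inner products is allowed.

\end{document}
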